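\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\begin{center}
{\large\bf On solutions of an algebraic ODE having the divisor of the gamma function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We give an explicit entire function $h$ such that $\Gamma e^h$ satisfies an algebraic ordinary differential equation, which disproves a conjecture of Bank. If coefficients of zero growth order are admitted, then $\Gamma$ can be replaced by any meromorphic function of finite growth order with weakly separated zeros and poles. The proofs rest on interpolation by entire functions with integer values.
\end{abstract}

\section{Introduction}

This paper deals with meromorphic functions
\begin{equation}\label{phi}
\varphi=fe^h, \qquad h\ \mbox{entire},
\end{equation}
that solve an algebraic differential equation
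\begin{equation}\label{ADE}
F(z,y,y',\ldots,y^{(n)})=0.
\end{equation}
Here $f\not\equiv0$ is a given meromorphic function in $\mathbb C$, and $F\not\equiv0$ is a polynomial in $y,y',\ldots,y^{(n)}$ with coefficients in a field $K$ of meromorphic functions of $z$. A function that solves no such equation is called {\it hypertranscendental} over $K$. We consider three fields of coefficients,
$$
{\mathbb C}(z)\subset{\cal M}_*\subset{\cal M}_0,
$$
each of which is a differential field, that is, closed under differentiation. The field ${\cal M}_0$ consists of the functions $a$ with Nevanlinna characteristic $T(r,a)=o(r)$. The field ${\cal M}_*$ consists of the functions of zero growth order: $T(r,a)=O(r^{\varepsilon})$ for every $\varepsilon>0$.

Note that (\ref{phi}) is the general form of a meromorphic function having the same divisor (the same zeros and poles, with multiplicities) as $f$. So the question is whether the divisor alone can force a function to be hypertranscendental.

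H\"older \cite{Ho} proved that Euler's function $\Gamma$ is hypertranscendental over ${\mathbb C}(z)$, and Bank and Kaufman \cite{BK} extended this to ${\cal M}_0$. In 1977 Bank \cite{B1} posed the following conjecture (see also \cite{HN}, \cite{LX}): {\it for every entire function $h$, the function $\Gamma e^h$ is hypertranscendental over ${\cal M}_0$.} He verified it when $h$ or $h'$ has finitely many zeros and, later \cite{B2}, when some derivative $h^{(j)}$ takes some finite value sufficiently rarely. Huang and Ng \cite{HN} treated the case where $h^{(j)}$ grows faster than $\Gamma'/\Gamma$ and has a deficient function in ${\cal M}_0$. For an arbitrary $h$, they excluded the equations whose monomials have pairwise distinct degrees. Recently L\"u and Xu \cite[Th. 1.1]{LX} proved that no function $\Gamma e^h$ satisfies an equation of order $n\leqslant2$ over ${\cal M}_0$.

Our main result is that the conjecture is false, even for rational coefficients. Put
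\begin{equation}\label{E}
\kappa(z)=2^{z^2}(2^z-1), \qquad
E(z)=\frac{2^{z^2}-1}{2^z-1}\left(1-\frac{\sin\pi\kappa(z)}{\pi\kappa(z)}\right).
\end{equation}

{\bf Theorem 1.} {\it The function
\begin{equation}\label{h}
h(z)=-\int_1^z\left(\frac{\Gamma'(t)}{\Gamma(t)}+\pi\cot\pi t\,\cos^2\frac{\pi E(t)}2\right)dt
\end{equation}
is entire, and $\Gamma e^h$ satisfies an equation $(\ref{ADE})$ of order at most six over ${\mathbb C}(z)$.}
\medskip

With the coefficients that the conjecture allows, the order can be lowered.
\medskip

{\bf Theorem 2.} {\it Let $f$ have finite growth order, and let all its zeros and poles be integers (for example, $f=\Gamma$). Then there is an entire function $h$ such that $fe^h$ satisfies an equation $(\ref{ADE})$ of order at most four over ${\cal M}_*$.}
\medskip

Together with the theorem of L\"u and Xu, this shows that the least order of an equation over ${\cal M}_0$ having a solution $\Gamma e^h$ is three or four. We do not determine which of the two it is. The last theorem shows that over ${\cal M}_*$ the divisor need not have any arithmetic structure.
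\medskip

{\bf Theorem 3.} {\it Let $f$ have finite growth order, and let $X$ be the set of its zeros and poles. Suppose that there is a constant $C>0$ such that
\begin{equation}\label{sep}
{\rm dist}\,(x,X\setminus\{x\})\geqslant\exp(-|x|^C)
\end{equation}
for all $x\in X$ of sufficiently large modulus. Then there is an entire function $h$ such that $fe^h$ satisfies an equation $(\ref{ADE})$ of order at most $52$ over ${\cal M}_*$.}
\medskip

This applies, for instance, to the $q$-gamma function with $0<q<1$, to the double gamma function with a non-real ratio of periods, and to the canonical product over the prime numbers. We have not tried to minimize the number $52$.

In each proof we take a function with too many poles and correct its residues by an entire factor with prescribed values. In Theorem 1 this factor detects the sign of an integer $n$ through the parity of $(2^{n^2}-1)/(2^n-1)$. In Theorems 2 and 3 it is obtained from a Newton series whose coefficients are chosen one after another by rounding, a device that goes back to St\"ackel \cite{St}. Trigonometric functions have long been used to encode arithmetic conditions \cite{Ri} and, with rapidly growing arguments, to approximate arbitrary data on the real line \cite{Bo}, \cite{LR}. Here the values have to be attained exactly, and by entire functions.

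\section{Auxiliary lemmas}

Theorem 1 needs only Lemmas 1 and 2, and Theorem 2 needs only Lemmas 1 and 3. We begin by reducing the problem to the construction of a function with given simple poles and residues.
\medskip

{\bf Lemma 1.} {\it Let $L\supset K$ be a differential field of meromorphic functions, of transcendence degree at most $d$ over $K$.

{\rm(a)} If $u\not\equiv0$ is meromorphic and $u'/u\in L$, then $L(u)$ is a differential field of transcendence degree at most $d+1$ over $K$. In particular, this holds for $u=e^w$, where $w\in L$ is entire.

{\rm(b)} If $g\in L$ and $g-f'/f$ is entire, then for a primitive $h$ of $g-f'/f$ the function $fe^h$ satisfies an equation $(\ref{ADE})$ of order at most $d+1$ over $K$.}
\medskip

{\bf Proof.} Part (a) follows from $u'\in L(u)$. The function $\varphi=fe^h$ has $\varphi'/\varphi=g$. By (a), the $d+2$ elements $\varphi,\varphi',\ldots,\varphi^{(d+1)}$ of $L(\varphi)$ are algebraically dependent over $K$. {\hfill $\Box$}
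\medskip

The next lemma separates the positive integers from the others by an elementary entire function.
\medskip

{\bf Lemma 2.} {\it The function $E$ defined by $(\ref{E})$ is entire. For $n\in\mathbb Z$, the number $E(n)$ is an odd integer if $n>0$, and an even integer if $n\leqslant0$.}
\medskip

{\bf Proof.} The function $S(w)=(\pi w-\sin\pi w)/(\pi w^2)$ is entire, and
$$
E(z)=2^{z^2}\bigl(2^{z^2}-1\bigr)\,S(\kappa(z)).
$$
Hence $E$ is entire and $E(0)=0$. For an integer $k\geqslant1$, both
$$
\kappa(k)=2^{k^2}(2^k-1) \qquad\mbox{and}\qquad \kappa(-k)=2^{k^2-k}(1-2^k)
$$
are nonzero integers. So the factor in parentheses in the definition of $E$ is equal to $1$ at $z=\pm k$. Therefore
$$
E(k)=\frac{2^{k^2}-1}{2^k-1}=\sum_{j=0}^{k-1}2^{jk}, \qquad
E(-k)=\frac{2^{k^2}-1}{2^{-k}-1}=-2^kE(k).
$$
The first of these integers is odd and the second is even. {\hfill $\Box$}
\medskip

We write $M(r,s)=\max_{|z|\leqslant r}|s(z)|$. A set $Y$ is called {\it $d$-dense} in $\mathbb C$ (or in $\mathbb R$) if every point of $\mathbb C$ (or of $\mathbb R$) is at distance at most $d$ from some point of $Y$. The following lemma is the rounding construction mentioned in the introduction.
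\medskip

{\bf Lemma 3.} {\it Let $x_1,x_2,\ldots$ be distinct complex numbers, $|x_1|\leqslant|x_2|\leqslant\ldots$, and let $p_k(z)=\prod_{j<k}(z-x_j)$. Let $\Phi_1,\ldots,\Phi_l$ be entire functions without zeros, and let the sets $Y_k$ be $d_k$-dense in $\mathbb C$. Assume that for all sufficiently large $k$
\begin{equation}\label{cond}
|p_k(x_k)|\,\max_{\nu}|\Phi_{\nu}(x_k)|\geqslant d_k\,e^{k^2}(1+|x_k|)^k.
\end{equation}
Then there are entire functions $s_1,\ldots,s_l\in{\cal M}_*$ such that
$$
\sum_{\nu=1}^ls_{\nu}(x_k)\Phi_{\nu}(x_k)\in Y_k \qquad\mbox{for all}\quad k\geqslant1.
$$
If all the numbers $x_k$ and $\Phi_{\nu}(x_k)$ are real, it is enough to assume that the sets $Y_k\subset\mathbb R$ are $d_k$-dense in $\mathbb R$.}
\medskip

{\bf Proof.} We look for $s_{\nu}$ in the form $\sum_{k\geqslant1}c_{\nu k}\,p_k$. Since $p_j(x_k)=0$ for $j>k$, the condition at $x_k$ involves only the coefficients $c_{\nu j}$ with $j\leqslant k$. Suppose that those with $j<k$ have been chosen. Put
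$$
w_k=\sum_{\nu=1}^l\sum_{j<k}c_{\nu j}\,p_j(x_k)\Phi_{\nu}(x_k),
$$
and take $y_k\in Y_k$ with $|y_k-w_k|\leqslant d_k$. For one index $\nu$ at which $|\Phi_{\nu}(x_k)|$ is maximal, put
$$
c_{\nu k}=\frac{y_k-w_k}{p_k(x_k)\Phi_{\nu}(x_k)},
$$
and for the other indices put $c_{\nu k}=0$. Then the value of the sum at $x_k$ is $y_k$. In the real case all the numbers $w_k$, $y_k$, $c_{\nu k}$ are real by induction, so density in $\mathbb R$ suffices.

For $|z|\leqslant r$ we have $|p_k(z)|\leqslant(1+r)^k(1+|x_k|)^k$. By (\ref{cond}), apart from finitely many terms, the series for $s_{\nu}$ has the majorant
$$
\sum_{k\geqslant1}e^{-k^2}(1+r)^k=e^{\rho^2}\sum_{k\geqslant1}e^{-(k-\rho)^2}\leqslant3e^{\rho^2}, \qquad \rho=\frac12\log(1+r).
$$
Thus $s_{\nu}$ is entire and $\log^+M(r,s_{\nu})=O(\log^2r)$. {\hfill $\Box$}
\medskip

To prescribe arbitrary complex values by means of Lemma 3, we need an entire function whose level sets are all dense in the above sense.
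\medskip

{\bf Lemma 4.} {\it For every $v\in\mathbb C$, the set $\{w\in{\mathbb C}\mid\cos\cos w=v\}$ is $(8+|v|)$-dense in $\mathbb C$.}
\medskip

{\bf Proof.} The inequalities $\sinh|{\rm Im}\,w|\leqslant|\cos w|\leqslant\cosh{\rm Im}\,w$ give
\begin{equation}\label{cos}
\bigl|\,|{\rm Im}\,w|-\log(1+|\cos w|)\bigr|\leqslant\log2.
\end{equation}
Choose $c$ with $\cos c=v$ and $|{\rm Re}\,c|\leqslant\pi$. By (\ref{cos}), $|c|\leqslant4+|v|$. Given $w_0\in\mathbb C$, put $y=|{\rm Im}\,w_0|$, take an integer $l$ with $e^y\leqslant l\leqslant2e^y$, and let $w$ be a solution of $\cos w=c+2\pi l$. Then $\cos\cos w=v$ and
$$
e^y\leqslant1+|\cos w|\leqslant(18+|v|)\,e^y.
$$
Applying (\ref{cos}) again, we get $\bigl||{\rm Im}\,w|-y\bigr|\leqslant\log(36+2|v|)\leqslant4+|v|$. Replacing $w$ by a suitable $\pm w+2\pi j$, $j\in\mathbb Z$, we may assume that ${\rm Im}\,w\cdot{\rm Im}\,w_0\geqslant0$ and $|{\rm Re}(w-w_0)|\leqslant\pi$. Then $|w-w_0|\leqslant8+|v|$. {\hfill $\Box$}
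\medskip

We will use the classical description of entire functions of zero growth order, given by the theorems of Hadamard and Borel \cite{Le}. Apart from the zero function, they are exactly the finite or infinite products
\begin{equation}\label{prod}
c\,z^{\mu}\prod_j\Bigl(1-\frac z{\tau_j}\Bigr), \qquad c\ne0, \qquad \sum_j|\tau_j|^{-\alpha}<\infty\quad\mbox{for all}\ \alpha>0.
\end{equation}
This implies a standard lower bound, which we prove in the form needed below.
\medskip

{\bf Lemma 5.} {\it Let $t\not\equiv0$ be an entire function from ${\cal M}_*$, and $0<\varepsilon<1$. Then, for all sufficiently large $r$, the function $t$ has at most $r^{\varepsilon}$ zeros in the disk $|z|\leqslant r$, and
$$
\log|t(z)|\geqslant r^{\varepsilon}\log\eta
$$
whenever $|z|\leqslant r$, $0<\eta\leqslant1/r$, and $z$ is at distance at least $\eta$ from every zero of $t$.}
\medskip

{\bf Proof.} Write $t$ in the form (\ref{prod}), and take $\alpha=\varepsilon/2$ and $r\geqslant3$. There are $O(r^{\alpha})$ zeros with $|\tau_j|\leqslant2r$, and for each of them $|1-z/\tau_j|\geqslant\eta/(2r)\geqslant\eta^3$. For the other zeros we have
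$$
\log|1-z/\tau_j|\geqslant-2r/|\tau_j|\geqslant-(2r)^{\alpha}|\tau_j|^{-\alpha}.
$$
Finally, $|z|^{\mu}\geqslant\eta^{\mu}$. Hence $\log|t(z)|\geqslant A\,r^{\alpha}\log\eta$, where $A>0$ depends only on $t$ and $\alpha$. Both assertions follow. {\hfill $\Box$}
\medskip

The last lemma says that only few of the extra poles arising in the proof of Theorem 3 can lie very close to one another.
\medskip

{\bf Lemma 6.} {\it Let $D(z)=s(z)\,e^{\omega z^N}$, where $s\not\equiv0$ is an entire function from ${\cal M}_*$, $|\omega|=1$, and $N$ is a positive integer. Put
$$
Z=\{x\in{\mathbb C}\mid D(x)\in{\mathbb Z}[i]\}, \qquad
Z_0=\{x\in Z\mid{\rm dist}\,(x,Z\setminus\{x\})<\exp(-|x|^{N+1})\}.
$$
Then $Z$ has no finite limit points and, for every $\varepsilon>0$, the disk $|z|\leqslant r$ contains $O(r^{\varepsilon})$ points of $Z_0$.}
\medskip

{\bf Proof.} We have $D'=t\,e^{\omega z^N}$, where $t=s'+\omega Nz^{N-1}s\in{\cal M}_*$. Here $t\not\equiv0$, since otherwise $s=c\,e^{-\omega z^N}$ would have positive growth order. Thus $D$ is not constant, and $Z$ has no finite limit points.

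Fix $0<\varepsilon<1$ and let $r$ be large. Put
$$
B=\exp(2r^N), \qquad \delta=\exp(-3r^N).
$$
In the disk $|z|\leqslant r$, the functions $D$, $D'$, $D''$ are bounded by $B$, and $|t|\leqslant\exp(r^N)\,|D'|$.

Let $x\in Z_0$, $r/4\leqslant|x|\leqslant r/2$. Choose $x'\in Z$ with $0<|x'-x|<\exp(-(r/4)^{N+1})$. Then $|D(x')-D(x)|\leqslant B|x'-x|<1$, so the Gaussian integers $D(x')$ and $D(x)$ coincide. The Taylor formula now gives $|D'(x)|\leqslant B|x'-x|$, whence
$$
\log|t(x)|\leqslant3r^N-(r/4)^{N+1}<r^{\varepsilon}\log\delta.
$$
By Lemma 5, the point $x$ lies in a disk $U=\{|z-\tau|<\delta\}$ centered at a zero $\tau$ of $t$, and there are at most $r^{\varepsilon}$ such disks.

Let $\xi_1,\ldots,\xi_q$ be the points of $Z$ in one such disk $U$. Since $2\delta B<1$, the function $D$ takes the same value $\lambda$ at all of them, and $|\lambda|\leqslant B$. The maximum principle for $(D(z)-\lambda)/\prod_j(z-\xi_j)$ in the disk $|z-\tau|\leqslant1$ yields
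$$
|D(z)-\lambda|\leqslant2B\Bigl(\frac{3\delta}{1-\delta}\Bigr)^q\leqslant2B(4\delta)^q \qquad\mbox{for}\quad |z-\tau|\leqslant2\delta.
$$
By the Cauchy inequality, everywhere in $U$ we have
$$
|t(z)|\leqslant\exp(r^N)\cdot2B\delta^{-1}(4\delta)^q\leqslant\exp\bigl((7-2q)\,r^N\bigr).
$$
On the other hand, a comparison of areas shows that the disks of radius $\delta^2$ centered at the zeros of $t$ do not cover $U$. By Lemma 5, at some point of $U$ we have $|t(z)|\geqslant\exp(-6r^{N+\varepsilon})$. Consequently $2q\leqslant7+6r^{\varepsilon}$, and $q\leqslant4r^{\varepsilon}$.

So the annulus $r/4\leqslant|x|\leqslant r/2$ contains at most $4r^{2\varepsilon}$ points of $Z_0$. It remains to sum over dyadic annuli and to recall that $\varepsilon$ is arbitrary. {\hfill $\Box$}

\section{Proof of Theorem 1}

By Lemma 2, the entire function
$$
\chi(z)=\cos^2\frac{\pi E(z)}2=\frac{1+\cos\pi E(z)}2
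$$
equals $1$ at the integers $n\leqslant0$ and vanishes at the integers $n>0$. Therefore the poles of
$$
g(z)=-\pi\chi(z)\cot\pi z
$$
are exactly the points $0,-1,-2,\ldots$, and they are simple with residue $-1$. The same is true of $\Gamma'/\Gamma$. Hence $g-\Gamma'/\Gamma$ is entire, and so is its primitive (\ref{h}).

Adjoin successively to ${\mathbb C}(z)$ the five functions
$$
e^{2\pi iz}, \qquad 2^z, \qquad 2^{z^2}, \qquad e^{\pi i\kappa(z)}, \qquad e^{\pi iE(z)}.
$$
By (\ref{E}), each of them is the exponential of an entire function from the preceding field. By Lemma 1(a), the result is a differential field $L$ of transcendence degree at most five over ${\mathbb C}(z)$. It contains $\cot\pi z$ and $\chi$, and hence $g$. By Lemma 1(b), the function $\Gamma e^h$ satisfies an equation of order at most six over ${\mathbb C}(z)$. {\hfill $\Box$}
\medskip

{\bf Remark 1.} The same field serves for other functions. Suppose that all zeros and poles of $f$ are integers, and that the residue of $f'/f$ at $n$ is $P_-(n)$ for $n\leqslant0$ and $P_+(n)$ for $n>0$, where $P_{\pm}$ are polynomials. Taking
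$$
g=\pi\bigl(P_-\chi+P_+(1-\chi)\bigr)\cot\pi z\in L,
$$
we see that some $fe^h$ satisfies an equation of order at most six over ${\mathbb C}(z)$. This covers the Barnes $G$-function and all multiple gamma functions with unit periods.

\section{Proof of Theorem 2}

Let $m(n)\in\mathbb Z$ be the residue of $f'/f$ at the integer $n$. As $f$ has finite growth order, there is a polynomial $P(z)=A(1+z^2)^a$, $A>0$, such that $|m(n)|\leqslant P(n)$ for all $n\in\mathbb Z$.

Let $x_1,x_2,\ldots$ be the sequence $0,1,-1,2,-2,\ldots\,$. We use the real case of Lemma 3 with the single function $\Phi(z)=e^{5z^2}$ and the sets
$$
Y_k=\arccos\frac{m(x_k)}{P(x_k)}+2\pi{\mathbb Z},
$$
which are $\pi$-dense in $\mathbb R$. We have $|p_k(x_k)|\geqslant1$ and $(k-1)/2\leqslant|x_k|\leqslant k$. So the left hand side of (\ref{cond}) is at least $\exp(5(k-1)^2/4)$, while the right hand side is at most $\pi e^{k^2}(1+k)^k$. Thus (\ref{cond}) holds for large $k$, and we obtain an entire function $s\in{\cal M}_*$ with
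$$
P(n)\cos\bigl(s(n)\,e^{5n^2}\bigr)=m(n), \qquad n\in{\mathbb Z}.
$$
It follows that
$$
g(z)=\pi P(z)\cos\bigl(s(z)\,e^{5z^2}\bigr)\cot\pi z
$$
differs from $f'/f$ by an entire function. It belongs to the differential field obtained by adjoining to ${\cal M}_*$ the three exponentials $e^{2\pi iz}$, $e^{5z^2}$ and $\exp\bigl(i\,s(z)\,e^{5z^2}\bigr)$. Lemma 1 gives an equation of order at most four. {\hfill $\Box$}
\medskip

{\bf Remark 2.} The construction of $g$ does not use that the real numbers $m(n)$ are integers. Taking for them the residues of $\Gamma$ itself, we find an entire function $h$ such that the sum $\Gamma+h=g$ satisfies an equation of order at most three over ${\cal M}_*$.

\section{Proof of Theorem 3}

For $x\in X$, let $m(x)$ be the residue of $f'/f$ at $x$, which is a nonzero integer. Since $f$ has finite growth order, we may enlarge $C$ so that it is a positive integer and
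\begin{equation}\label{count}
\sum_{x\in X,\;|x|\leqslant r}|m(x)|\leqslant r^C \qquad\mbox{for large}\ r.
\end{equation}
Put $N=2C+1$. For every complex number $w$ there is a cube root of unity $\omega$ with ${\rm Re}\,(\omega w)\geqslant|w|/2$. Hence $X\setminus\{0\}$ splits into three disjoint parts $X_{\omega}$, $\omega^3=1$, such that
$$
{\rm Re}\,(\omega x^N)\geqslant|x|^N/2 \qquad\mbox{for}\quad x\in X_{\omega}.
$$

For each part we will construct a meromorphic function $g_{\omega}$ whose only poles are simple ones at the points $x\in X_{\omega}$, with residues $m(x)$. It will lie in a differential field of transcendence degree at most $17$ over ${\cal M}_*$. The sum of the three functions (with $m(0)/z$ added if $0\in X$) then differs from $f'/f$ by an entire function, and Lemma 1(b) with $d=51$ proves the theorem.

If $X_{\omega}$ is finite, a rational $g_{\omega}$ will do. So we fix $\omega$ and assume that $X_{\omega}$ is infinite.
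\medskip

First we find a function having a pole at every point of $X_{\omega}$. Enumerate these points as $x_1,x_2,\ldots$ by nondecreasing modulus, and write $r=|x_k|$. For large $k$, the conditions (\ref{count}) and (\ref{sep}) give
$$
k\leqslant r^C, \qquad |p_k(x_k)|\geqslant\exp(-r^{2C}),
$$
while $|e^{\omega x_k^N}|\geqslant\exp(r^{2C+1}/2)$. Therefore (\ref{cond}) holds for the single function $\Phi(z)=e^{\omega z^N}$ and the $2$-dense sets $Y_k={\mathbb Z}[i]\setminus\{0\}$. By Lemma 3, there is an entire function $s\in{\cal M}_*$ such that
$$
D(z)=s(z)\,e^{\omega z^N}
$$
maps $X_{\omega}$ into ${\mathbb Z}[i]\setminus\{0\}$. In particular, $s\not\equiv0$. Let $Z\supset X_{\omega}$ and $Z_0$ be the sets from Lemma 6, and put $Z_1=Z\setminus Z_0$.

Denote by $\sigma$, $\zeta$, $\wp$ the Weierstrass functions of the lattice ${\mathbb Z}[i]$. The function $D'\zeta(D)$ is the logarithmic derivative of $\sigma(D)$. Its poles are exactly the points $x\in Z$. They are simple, and their residues $\mu(x)$ are positive integers.

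By Lemma 6 and (\ref{prod}), there is an entire function $b\in{\cal M}_*$ whose zeros are simple and form the set $Z_0$. For $x\in Z_1$ put
$$
v(x)=\frac{m(x)}{\mu(x)\,b(x)}\quad\mbox{if}\ x\in X_{\omega}, \qquad v(x)=0\quad\mbox{if}\ x\notin X_{\omega}.
$$
A point $x\in Z_1$ is at distance at least $\exp(-|x|^{N+1})$ from every zero of $b$. So Lemma 5 and (\ref{count}) imply that
\begin{equation}\label{v}
|v(x)|\leqslant|x|^C\exp(|x|^{N+2}) \qquad\mbox{for large}\ |x|.
\end{equation}

Next we construct an entire function $R$ with $R(x)=v(x)$ for all $x\in Z_1$. If $Z_1$ is finite, we take a polynomial. Otherwise, changing notation, let $x_1,x_2,\ldots$ be the points of $Z_1$ ordered by nondecreasing modulus, and again write $r=|x_k|$. The points $x_1,\ldots,x_k$ lie in the disk $|z|\leqslant r$ at mutual distances at least $\exp(-r^{N+1})$. Hence, for large $k$,
$$
k\leqslant\exp(3r^{N+1}), \qquad |p_k(x_k)|\geqslant\exp(-k\,r^{N+1}),
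$$
the first bound following from a comparison of areas. By Lemma 4, the set
$$
Y_k=\{w\in{\mathbb C}\mid\cos\cos w=v(x_k)\}
$$
is $d_k$-dense with $d_k=8+|v(x_k)|$. These estimates and (\ref{v}) show that, for large $k$,
$$
\log\frac{d_k\,e^{k^2}(1+r)^k}{|p_k(x_k)|}\leqslant\exp(7r^{N+1}).
$$
Consider the nine functions
$$
\Phi_{\alpha\beta}(z)=\exp\bigl(\alpha\exp(\beta z^{N+2})\bigr), \qquad \alpha^3=\beta^3=1.
$$
Choosing first $\beta$ and then $\alpha$, we see that
$$
\log\max_{\alpha,\beta}|\Phi_{\alpha\beta}(x_k)|\geqslant\frac12\exp\bigl(r^{N+2}/2\bigr).
$$
Thus (\ref{cond}) holds for large $k$. Lemma 3 provides entire functions $s_{\alpha\beta}\in{\cal M}_*$ such that
$$
R=\cos\cos W, \qquad W=\sum_{\alpha,\beta}s_{\alpha\beta}\,\Phi_{\alpha\beta},
$$
takes the required values on $Z_1$.

Now put
$$
u=R\,b\,D'\zeta(D).
$$
The factor $b$ removes the poles at the points of $Z_0$, and $R$ removes those at the points of $Z_1\setminus X_{\omega}$. At a point $x\in Z_1\cap X_{\omega}$, the function $u$ has a simple pole with residue $v(x)\,b(x)\,\mu(x)=m(x)$.
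\medskip

It remains to restore the poles at the points of $Z_0\cap X_{\omega}$. By (\ref{count}), the series $\sum_{x\in X_{\omega}}|m(x)|\,|x|^{-C-1}$ converges. So
$$
u_0(z)=\sum_{x\in Z_0\cap X_{\omega}}\frac{m(x)}{z-x}\Bigl(\frac zx\Bigr)^{C+1}
$$
is a meromorphic function with exactly the missing poles and residues. For $x\in Z_0$ and $|z|\leqslant r$ we have $|b(z)/(z-x)|\leqslant M(r+2,b)$. This is clear when $|z-x|\geqslant1$, and otherwise it follows from the maximum principle in the unit disk centered at $x$. Hence $b\,u_0$ is an entire function with
$$
M(r,b\,u_0)=O\bigl(r^{C+1}M(r+2,b)\bigr),
$$
and therefore $u_0\in{\cal M}_*$.

The function $g_{\omega}=u+u_0$ has the required poles and residues. To obtain a differential field containing it, adjoin successively to ${\cal M}_*$ the function $e^{\omega z^N}$, the three functions $\exp(\beta z^{N+2})$, the nine functions $\Phi_{\alpha\beta}$, and then $e^{iW}$ and $e^{i\cos W}$. (If $R$ is a polynomial, only the first of them is needed.) By Lemma 1(a), this gives a differential field of transcendence degree at most $15$. Finally, adjoin $\zeta(D)$, $\wp(D)$ and $\wp'(D)$. Since $\zeta'=-\wp$, and both $(\wp')^2$ and $\wp''$ are polynomials in $\wp$, the new field is again differential, and its transcendence degree over ${\cal M}_*$ is at most $17$. {\hfill $\Box$}

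\end{document}
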